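\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\def\bk{{\mathbf k}} \def\bU{{\mathbf U}} \def\bR{{\mathbf R}}
\def\bS{{\mathbf S}} \def\bT{{\mathbf T}} \def\bC{{\mathbf C}}
\def\bA{{\mathbf A}} \def\bB{{\mathbf B}} \def\bK{{\mathbf K}}
\def\bD{{\mathbf D}}
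\def\fg{{\mathfrak g}} \def\fh{{\mathfrak h}} \def\fp{{\mathfrak p}}
\def\fm{{\mathfrak m}} \def\fS{{\mathfrak S}} \def\hg{{\hat{\mathfrak g}}}
\def\lo{{\mathrm{lg}}} \def\sh{{\mathrm{sh}}}
\def\PP{{\mathbb P}} \def\VV{{\mathbb V}}

\title{Logarithmic derivations of invariant hypersurfaces in simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We study the module of logarithmic derivations of an arbitrary homogeneous invariant of a simple Lie algebra $\fg$, and more generally of an ideal generated by such invariants. We determine exactly when its minimal resolution involves only the trivial, adjoint and quasi-minuscule representations, as happens for the adjoint discriminant. In that case we give a formula for its projective dimension in terms of the Weyl group alone. In every other case the projective dimension is at least four, and this bound is sharp. It follows that the adjoint discriminant is the only irreducible invariant proper subvariety of $\PP(\fg)$ for which the projective dimension is at most one.

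When $\fg$ is not simply laced, we split off a free invariant summand for both the long root and the short root discriminants, and we give the minimal resolutions. The short root discriminant has projective dimension two.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a homogeneous ideal of a polynomial ring $\bU$ over an algebraically closed field $\bk$ of characteristic zero. The derivations preserving $I$ form a graded module $\Der_\bU(-\log I)$. For a principal ideal this is Saito's module of logarithmic derivations \cite{Sa80}, and its projective dimension measures how far the hypersurface is from being a free divisor. There are few families for which this number is known.

One of them comes from Lie theory. Let $\fg$ be a simple Lie algebra of rank $n$, with adjoint group $G$, Cartan subalgebra $\fh$, Weyl group $W$ and exponents $e_1\le\dots\le e_n$. Set
\[
\bU=\bk[\fg],\qquad \bS=\bk[\fh],\qquad \bR=\bU^G=\bS^W=\bk[F_1,\dots,F_n],\qquad \deg F_i=e_i+1.
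\]
Let $\Delta_\lo,\Delta_\sh\in\bR$ be the products of all long roots and of all short roots, and let $\hg$ be the quasi-minuscule representation. In simply laced type all roots count as long, so $\Delta_\sh=1$, and $\hg=\fg$. The polynomial $\Delta_\lo$ is the \emph{adjoint discriminant}. The hypersurfaces $\VV(\Delta_\lo)$ and $\VV(\Delta_\sh)$ are projectively dual to the orbit closures of a long and of a short root vector, see \cite{Te}.

Benedetti, Faenzi and Marchesi proved in \cite{BFM1} that $\Der_\bU(-\log\Delta_\lo)$ has an equivariant free resolution of length one, built from the representations $\bk$, $\fg$ and $\hg$. In simply laced type they showed that this module is the direct sum of $\bigoplus_i\bU(-e_i)$ and of the image of the Lie bracket. Their argument rests on Bott's theorem, applied type by type. They asked for a unified proof, and expected their description of the invariant and variant parts to extend to the remaining types and to graded Lie algebras. In \cite{BFM2} they treat discriminants of stable polar representations. For $\fg$, this gives the decomposition uniformly for the product $\Delta_\lo\Delta_\sh$, but not for its two factors.

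Here we let the invariant vary. The answer involves the modules
\[
\Theta=\Der_\bR(-\log\Delta_\lo\Delta_\sh)\ \subset\ \Theta_\lo=\Der_\bR(-\log\Delta_\lo),\qquad \bC=\Der_\bR/\Theta .
\]
The quotient $\bC$ is a commutative $\bR$-algebra with unit $\partial/\partial F_n$. It is the partial normalisation of the discriminant of $W$ studied by Granger, Mond and Schulze \cite{GMS}, and in simply laced type it is the normalisation.

\begin{maintheorem}\label{main:all}
Let $I$ be a non-zero proper homogeneous ideal of $\bR$. Put $\bD=\Der_\bU(-\log I\bU)$ and $E=\Der_\bR(-\log I)$. The following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item The image of $E$ in $\bC$ is an ideal.
\item The $\bU$-module $\bD$ is generated by copies of $\bk$, $\fg$ and $\hg$.
\item No other irreducible representation occurs among the generators of any term of the minimal resolution of $\bD$.
\end{enumerate}
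If these conditions hold, then
\[
\pd_\bU\bD=\max\left\{\pd_\bR E,\ \ \pd_\bR\frac{\Der_\bR}{E+\Theta},\ \ \pd_\bR\frac{\Der_\bR}{E+\Theta_\lo}\right\}.
\]
If they fail, then $\pd_\bU\bD\ge4$.
\end{maintheorem}

Thus the invariant hypersurfaces of projective dimension $1$, $2$ or $3$ are characterised by conditions on $\fh/W$. In simply laced type we also obtain all the equivariant graded Betti numbers of $\bD$ under condition (i), see Theorem \ref{thm:betti}. The condition holds for the discriminants, for the nilpotent cone, and for all closed unions of strata of $\fh/W$. It also holds for three irreducible hypersurfaces in $\mathfrak{sl}_8$, $\mathfrak{sl}_9$ and $\mathfrak{so}_{16}$, which have projective dimension two. When (i) fails we do not determine $\pd_\bU\bD$. It equals $4$ for the Pfaffian and $\dim\fg-2$ for the Killing form.

The second result is a converse to the theorem of \cite{BFM1}.

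\begin{maintheorem}\label{main:one}
In Theorem \ref{main:all}, the module $\bD$ is never free. It has projective dimension one if and only if $\pd_\bR E\le1$ and $E+\Theta$ equals $\Theta$ or $\Theta_\lo$.

Moreover, if $X\subsetneq\PP(\fg)$ is an irreducible closed $G$-stable subvariety with ideal $I_X$, then $\pd_\bU\Der_\bU(-\log I_X)\le1$ if and only if $X=\VV(\Delta_\lo)$.
\end{maintheorem}

Suppose now that $\fg$ is not simply laced, with $s$ long and $r$ short simple roots. Define $a$ and $b$ by $\deg\Delta_\lo=as(s+1)$ and $\deg\Delta_\sh=br(r+1)$. Explicitly:
\[
\begin{array}{c|cccc}
 &B_n&C_n&F_4&G_2\\ \hline
(s,r,a,b)&(n-1,1,2,n)&(1,n-1,n,2)&(2,2,4,4)&(1,1,3,3)
\end{array}
\]
Put $m_i=1+(i-1)a$ and $m'_j=1+(j-1)b$.

\begin{maintheorem}\label{main:two}
Let $\fg$ be not simply laced. There are $G$-equivariant decompositions
\[
\Der_\bU(-\log\Delta_\lo)\simeq\bigoplus_{i=1}^s\bU(-m_i)\oplus\bA_\lo,\qquad
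\Der_\bU(-\log\Delta_\sh)\simeq\bigoplus_{j=1}^r\bU(-m'_j)\oplus\bA_\sh,
\]
whose free summands are generated by invariant derivations. The minimal resolutions of $\bA_\lo$ and $\bA_\sh$ are
\[
0\to\begin{array}{c}\bigoplus_{i=1}^s\bU(-m_i-1)\\ \oplus\\ \hg\otimes\bU(-b)\end{array}
\to\begin{array}{c}\fg\otimes\bU(-1)\\ \oplus\\ \hg\otimes\bU(1-b)\end{array}\to\bA_\lo\to0,
\]
\[
0\to\hg\otimes\bU(2-2a-b)\to
\begin{array}{c}\bigoplus_{j=1}^r\bU(-m'_j-1)\\ \oplus\\ \fg\otimes\bU(1-2a)\\ \oplus\\ \hg\otimes\bU(3-2a-b)\end{array}
\to\begin{array}{c}\fg\otimes\bU(-1)\\ \oplus\\ \fg\otimes\bU(2-2a)\end{array}\to\bA_\sh\to0.
\]
\end{maintheorem}

For $\Delta_\lo$ the terms of the resolution are those of \cite[Theorem 3]{BFM1}. What we add in that case is the splitting, a proof of minimality, and an argument valid for all types at once. To our knowledge the resolution for $\Delta_\sh$ is new.

The proofs rest on one object, the cokernel $\bT$ of the Jacobian matrix of $F_1,\dots,F_n$ on $\fg$. We show that $\bT$ is a reduced Gorenstein ring with $\bT^G=\bC$. It has one component for each root length. The two components are linked, and one of them is resolved by the covariants of $\hg$. This gives Theorem \ref{main:two}. Each component is flat over its ring of invariants, which transports resolutions from $\fh/W$ to $\fg$. Finally, $\bU\to\bT$ is surjective outside codimension six, and this produces the bound $4$.

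The ring $\bT$ is constructed in \S\ref{sec:ring}, and Theorem \ref{main:two} is proved in \S\ref{sec:two}. Theorems \ref{main:all} and \ref{main:one} are proved in \S\ref{sec:all}. Betti numbers and examples are in \S\ref{sec:betti}.

\section{The Jacobian module of the adjoint quotient}\label{sec:ring}

After recalling the results we rely on, we resolve the cokernel of the Jacobian matrix and make it into a ring.

\subsection{Background and notation}

Let $\ell=\dim\fg$, let $\fm=(F_1,\dots,F_n)\subset\bR$, and let $\chi:\fg\to\fh/W$ be the adjoint quotient. A derivation has degree $d$ if it raises degrees by $d-1$. Restriction of derivations to $\bR$ is then a graded map
\[
d\chi:\ \Der_\bU=\fg\otimes\bU\longrightarrow\bU\otimes_\bR\Der_\bR=\bigoplus_{i=1}^n\bU(e_i).
\]
We identify $\fg$ and $\hg$ with their duals by invariant symmetric forms. The zero weight space of a representation $V$ is $V_0$. We use the following results.

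\begin{enumerate}[label=(\Alph*)]
\item\label{K1} (Kostant \cite{Ko}.) The $\bR$-module $\bU$ is free. Each fibre of $\chi$ is reduced and irreducible of dimension $\ell-n$. It is a finite union of orbits of even dimension, and its regular elements form the dense orbit. The map $d\chi$ is surjective exactly at the regular elements.
\item\label{K2} (Kostant \cite{Ko}.) For a finite-dimensional $G$-module $V$, the $\bR$-module $(V\otimes\bU)^G$ is free of rank $\dim V_0$. The elements of a basis take linearly independent values at each regular element. For $V=\fg$ the gradients $\nabla F_i$ form a basis.
\item\label{Sa} (Saito \cite{Sa93}, see also \cite[\S1]{GMS}.) One has $\Theta=\Der_\bS^W$, and this module is free on the elements $d\chi(\nabla F_i)$. In particular $\Theta\subset\fm\Der_\bR$.
\item\label{Sl} (See \cite[\S\S5.4, 8.3]{Sl}.) The nilpotent cone contains a unique orbit of codimension two, and $d\chi$ has rank $n-1$ along it.
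\item\label{Br} (Broer \cite{Br}.) If twice a root is never a weight of $V$, then restriction $(V\otimes\bU)^G\to(V_0\otimes\bS)^W$ is bijective.
\item\label{Pa} (See \cite{Pa12}.) If $\fg$ is not simply laced, the long reflections act trivially on $\hg_0$. The quotient of $W$ by the subgroup they generate is $\fS_{r+1}$, and $\hg_0$ is its standard representation of dimension $r$.
\end{enumerate}

Let $Z\subset\fg$ be the set of irregular elements. It lies over the discriminant of $W$, and by \ref{K1} the fibres of $\chi|_Z$ have dimension at most $\ell-n-2$. Hence $Z$ has codimension at least three.

\subsection{Two self-dual resolutions}

Let $V$ be $\fg$ or $\hg$. Let $v_1,\dots,v_m$ be a homogeneous basis of $(V\otimes\bU)^G$, of degrees $d_1,\dots,d_m>0$. Let $\bK_V$ be the cokernel of the map $V\otimes\bU\to\bigoplus_k\bU(d_k)$ given by pairing with the $v_k$. Thus $\bK_\fg=\coker(d\chi)$.

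The next statement is essentially due to Dixmier \cite{Di} for $\fg$ and to Panyushev \cite[\S3]{Pa08} for $\hg$; see also \cite[\S5]{OV}.

\begin{proposition}\label{prop:res}
The action of the generic element $x\in\fg$ on $V$ gives a minimal resolution
\[
0\to\bigoplus_k\bU(-d_k-1)\xrightarrow{(v_k)}V\otimes\bU(-1)\xrightarrow{\ x\ }V\otimes\bU\to\bigoplus_k\bU(d_k)\to\bK_V\to0 .
\]
The module $\bK_V$ is Cohen--Macaulay of codimension three, and $\Ext^3_\bU(\bK_V,\bU)\simeq\bK_V(1)$ equivariantly.
\end{proposition}

\begin{proof}
We have $x\cdot v_k(x)=0$ and $x$ is skew-symmetric, so the free modules form a self-dual complex. Let $(e,h,f)$ be a principal $\mathfrak{sl}_2$-triple with $h\in\fh$. The non-zero weights of $V$ are roots, and roots take non-zero even values on $h$. So $\dim\ker(e|_V)=\dim V_0=m$.

If $x$ is regular, the closure of $\bk^*G\cdot x$ contains $e$, so $\dim\ker(x|_V)\le m$. By \ref{K2}, the complex is exact outside $Z$ and $\bK_V$ is supported in $Z$. The complex has length three and $Z$ has codimension at least three, so the acyclicity lemma shows that it is a resolution. The other claims follow.
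\end{proof}

\subsection{The ring structure}

Put $\bT=\bK_\fg(-e_n)$, and let $\partial_i\in\bT$ be the class of $\partial/\partial F_i$. By \ref{K2} and \ref{Sa} we have $\bT^G=\bC$. From now on $\bC$ is graded as a submodule of $\bT$, so that $\deg\partial_n=0$. Note that $\bT=\bU\bC$, and that $\bC_0=\bk\partial_n$ because the largest exponent is simple.

The symbol $\star$ stands for one of the root lengths occurring in $\fg$. Let $\Theta_\star=\Der_\bR(-\log\Delta_\star)$. Let $Z_\star$ be the closure of $G\cdot\ker\alpha$, for a root $\alpha$ of length $\star$. The following is an analogue on $\fg$ of a theorem proved on $\fh$ in \cite{GMS}.

\begin{proposition}\label{prop:ring}
The module $\bT$ is a reduced commutative graded $\bU$-algebra with unit $\partial_n$, on which $G$ acts by automorphisms. It has one minimal prime $\fp_\star$ for each root length, lying over $Z_\star$, and $\fp_\star\cap\bC=\Theta_\star/\Theta$. The cokernel of $\bU\to\bT$ is supported on a closed set $Y$ of codimension at least $6$ in $\fg$, and $\chi(Y)$ has codimension at least $2$ in $\fh/W$.
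\end{proposition}

\begin{proof}
The support $Z$ of $\bT$ has pure codimension three. The part of $Z$ lying over a subset of codimension two of $\fh/W$ has codimension at least four. Over a general point of a component of the discriminant, the only irregular orbit is the semisimple one. So the components of $Z$ are the $Z_\star$.

Let $x$ be a general point of $\ker\alpha$, with centraliser $\mathfrak l=\ker\alpha\oplus\mathfrak{sl}_2$. The map $G\times\mathfrak l\to\fg$ is smooth at $(1,x)$, and $\fh/\langle s_\alpha\rangle\to\fh/W$ is \'etale at the image of $x$. Near $(1,x)$, the pull-back of $\bT$ is therefore the cokernel of the differential of a non-degenerate quadratic form on $\mathfrak{sl}_2$. Hence $\bT$ has length one at the generic point of each $Z_\star$.

By \ref{Sl}, there is an index $i_0$ such that the $dF_i$ with $i\ne i_0$ are independent along the subregular nilpotent orbit. Let $Y$ be the closed cone where they are dependent. It is the support of $\bT/\bU\partial_{i_0}$. Its intersection with the nilpotent cone has dimension at most $\ell-n-4$. As $Y$ is a cone, the same bound holds for every fibre of $\chi|_Y$. Thus $Y$ contains no $Z_\star$. Being $G$-stable, it misses the general fibres of $\chi|_Z$. So $\chi(Y)$ has codimension at least $2$, and $Y$ has codimension at least $6$.

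Since $\bT$ is Cohen--Macaulay, $\Hom_\bU(M,\bT)=\Ext^1_\bU(M,\bT)=0$ for every finitely generated module $M$ supported in $Y$. In particular, the submodule $\Ann(\partial_{i_0})\bT$ is zero. We obtain isomorphisms
\[
\End_\bU(\bT)\xrightarrow{\ \sim\ }\Hom_\bU(\bU\partial_{i_0},\bT)\xrightarrow{\ \sim\ }\bT,\qquad\varphi\mapsto\varphi(\partial_{i_0}).
\]
The ring $\End_\bU(\bT)$ embeds in the product of the function fields of the $Z_\star$. This gives the ring structure and the minimal primes. A reduced graded ring which is bounded below has no elements of negative degree. So the unit has the lowest degree in $\bT$, and $i_0=n$.

In simply laced type, $\fp_\lo$ and $\Theta_\lo/\Theta$ are both zero. Otherwise, $\fp_\lo$ is the annihilator of $\Delta_\sh$ in $\bT$. Since $\Theta=\Theta_\lo\cap\Theta_\sh$, the annihilator of $\Delta_\sh$ in $\bC$ is $\Theta_\lo/\Theta$. The same holds with the lengths exchanged.
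\end{proof}

\begin{remark}\label{rem:linear}
A $\bU$-linear map $\varphi$ from a $\bT$-module to $\bT$ is $\bT$-linear, because each element $\varphi(tm)-t\varphi(m)$ is supported in $Y$. For the same reason, an $\bR$-linear map from a $\bC$-module to $\bC$ is $\bC$-linear. In particular the self-duality of $\bK_\fg$ is $\bT$-linear, and $\bT$ is Gorenstein.
\end{remark}

We write $\bT_\star=\bT/\fp_\star$ and $\bC_\star=\bT_\star^G$. Up to a shift, $\bC_\star=\Der_\bR/\Theta_\star$.

\section{Long and short root discriminants}\label{sec:two}

In this section $\fg$ is not simply laced. We compare the two components of $\bT$ and deduce Theorem \ref{main:two}.

\subsection{Adapted basic invariants}

Each of the two discriminants is a discriminant of type $A$ in suitable variables. This is an instance of the theory of quotients of reflection groups in \cite{BBR}.

\begin{lemma}\label{lem:inv}
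Let $W'\subset W$ be generated by the short reflections. There are forms $y_0,\dots,y_s$ of degree $a$ and sum zero, permuted by $W/W'\simeq\fS_{s+1}$, and forms $p_1,\dots,p_r\in\bR$, such that $\bS^{W'}=\bk[y_1,\dots,y_s,p_1,\dots,p_r]$. Setting $P_k=\sum_iy_i^k$, we have
\[
\bR=\bk[P_2,\dots,P_{s+1},p_1,\dots,p_r],\qquad\Delta_\lo\in\bk^*\prod_{i\ne j}(y_i-y_j).
\]
\end{lemma}

\begin{proof}
The long simple roots form a diagram of type $A_s$, and the product of a long and a short simple reflection has even order. So the Coxeter presentation gives $W/W'\simeq\fS_{s+1}$.

Write $\bS^{W'}$ as the symmetric algebra of a graded $W$-stable subspace. Then $W/W'$ acts faithfully and linearly on the affine space $\fh/W'$. A long reflection fixes the image of its hyperplane, so it acts as a reflection. The representation is thus the sum of the standard one and of trivial ones. This gives the $y_i$ and the $p_j$. Both $\Delta_\lo$ and $\prod_{i\ne j}(y_i-y_j)$ are irreducible in $\bR$ and vanish on the long root hyperplanes. They are therefore proportional, and $\deg y_i=a$.
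\end{proof}

Exchanging the lengths, we get forms $z_0,\dots,z_r$ of degree $b$, power sums $Q_k=\sum_jz_j^k$, and a second system of basic invariants $Q_2,\dots,Q_{r+1},q_1,\dots,q_s$. Applying \ref{Sa} in types $A_s$ and $A_r$ gives
\begin{equation}\label{eq:theta}
\Theta_\lo=\bigoplus_{i=1}^s\bR\eta_i\oplus\bigoplus_{j=1}^r\bR\frac{\partial}{\partial p_j},\qquad
\Theta_\sh=\bigoplus_{j=1}^r\bR\eta'_j\oplus\bigoplus_{i=1}^s\bR\frac{\partial}{\partial q_i}.
\end{equation}
Here $\eta_i$ has degree $m_i$ and is a combination of the $\partial/\partial P_k$ with coefficients in $\fm$. Likewise $\eta'_j$ has degree $m'_j$ and is such a combination of the $\partial/\partial Q_k$.

\subsection{The two components of the irregular locus}

\begin{proposition}\label{prop:link}
The following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item There is an equivariant isomorphism $\bT_\sh(e_n)\simeq\bK_\hg(b-1)$.
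\item One has $\fp_\lo=u\bT$ for some $u\in\bC$ of degree $2b-2$, and $\bT_\lo$ is Cohen--Macaulay.
\item One has $\fp_\sh\cap\bC=w\bC$ for some $w\in\bC$ of degree $2a-2$.
\item The $\partial/\partial p_j$ minimally generate the $\bR$-module $u\bC$, and the $\partial/\partial q_i$ minimally generate $w\bC$. After reordering, $\deg p_j=m'_j+1$ and $\deg q_i=m_i+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \ref{Br}, \ref{Pa} and Lemma \ref{lem:inv}, the module $(\hg\otimes\bU)^G$ has a basis $v_1,\dots,v_r$ such that $v_k|_\fh$ is the class of $(z_0^k,\dots,z_r^k)$ in $\hg_0=\bk^{r+1}/\bk(1,\dots,1)$. Thus $\deg v_k=kb$. After scaling the form on $\hg$, we have
\[
dQ_{k+1}=(k+1)\langle v_k,dv_1\rangle .
\]
Indeed, both sides are invariant $1$-forms on $\fg$ with the same pull-back to $\fh$, and by \ref{K2} this pull-back is injective. Consequently, sending $(k+1)\,\partial/\partial Q_{k+1}$ to the $k$-th generator and each $\partial/\partial q_i$ to zero defines a surjection $\bK_\fg\to\bK_\hg(b-1)$.

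By Vandermonde's formula, the $v_k$ are dependent at $x\in\fh$ exactly when $\Delta_\sh(x)=0$. So the Cohen--Macaulay module $\bK_\hg$ has support $Z_\sh$. The surjection kills $\fp_\sh$, which is supported on $Z_\lo$. As $\bT_\sh$ is torsion-free of rank one on $Z_\sh$, we get (a).

(b) For a finitely generated $\bT$-module $M$, we have $\Ext^3_\bU(M,\bU)=\Hom_\bT(M,\Ext^3_\bU(\bT,\bU))$. So applying $\Ext^3_\bU(-,\bU)$ to the surjection above identifies $\bK_\hg(1-b)$ with the annihilator of $\fp_\sh$ in $\bK_\fg$. This annihilator is $\fp_\lo(e_n)$, because $\bT$ is reduced. Hence
\begin{equation}\label{eq:plong}
\fp_\lo(e_n)\simeq\bK_\hg(1-b),\qquad\text{that is,}\qquad\fp_\lo\simeq\bT_\sh(2-2b).
\end{equation}
The last isomorphism is equivariant, and it is $\bT$-linear by Remark \ref{rem:linear}. We take for $u$ the element corresponding to $1$.

Since $\bT$ and $\bT_\sh$ are Cohen--Macaulay of codimension three, so is the module $\fp_\sh$. Then so is $\Ext^3_\bU(\fp_\sh,\bU)$. Dualising $0\to\fp_\sh\to\bT\to\bT_\sh\to0$ shows that this module is $\bT_\lo$, up to a shift.

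(c) Taking invariants in \eqref{eq:plong} gives an isomorphism of $\bR$-modules $\Theta_\lo/\Theta\simeq(\Der_\bR/\Theta_\sh)(2-2b)$. This statement involves only $W$ and its two classes of reflections. Apply it to the Lie algebra with the dual root system. We get $\Theta_\sh/\Theta\simeq(\Der_\bR/\Theta_\lo)(2-2a)$. This isomorphism is $\bC$-linear by Remark \ref{rem:linear}, which proves (c).

(d) By \eqref{eq:theta}, the module $\Der_\bR/\Theta_\sh$ has $r$ minimal generators, of degrees $1-kb$ for $2\le k\le r+1$. So $\Theta_\lo/\Theta$ has $r$ minimal generators, represented by derivations of degrees $-m'_1,\dots,-m'_r$. The $r$ derivations $\partial/\partial p_j\in\Theta_\lo$ are independent modulo $\fm\Der_\bR$, which contains $\Theta+\fm\Theta_\lo$. They are therefore minimal generators, and $1-\deg p_j=-m'_j$. The argument for the $q_i$ is the same.
\end{proof}

\subsection{The resolutions and Theorem \ref{main:two}}

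For a graded $\bU$-module $M$, put $\tau_i(M)=\Tor_i^\bU(M(e_n),\bk)$. By Proposition \ref{prop:res},
\begin{equation}\label{eq:tau}
\tau_0(\bT)=\bigoplus_i\bk(e_i),\quad\tau_1(\bT)=\fg,\quad\tau_2(\bT)=\fg(-1),\quad\tau_3(\bT)=\bigoplus_i\bk(-\deg F_i).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main:two}]
\emph{The splitting.} Let $\bA_\lo$ be the module of derivations of $\bU$ killing $P_2,\dots,P_{s+1}$. By flatness of $\bU$ over $\bR$, we have $\Der_\bU(-\log\Delta_\lo)=d\chi^{-1}(\bU\otimes\Theta_\lo)$. So \eqref{eq:theta} gives a map
\[
\Der_\bU(-\log\Delta_\lo)\to\bigoplus_i\bU\eta_i
\]
with kernel $\bA_\lo$. By Proposition \ref{prop:link}(d), $\Theta_\lo=\Theta+\sum_j\bR\,\partial/\partial p_j$. Hence, by \ref{Sa}, each $\eta_i$ is the image of a homogeneous invariant derivation of $\bU$. This gives the first decomposition. The second is obtained in the same way, with $\bA_\sh$ the module of derivations killing the $Q_k$.

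Since $\bT=\bU\bC$, Proposition \ref{prop:link}(d) also gives exact sequences
\begin{align*}
0\to\bA_\lo\to\fg\otimes\bU\to\textstyle\bigoplus_{k=2}^{s+1}\bU(ka-1)&\to(\bT/u\bT)(e_n)\to0,\\
0\to\bA_\sh\to\fg\otimes\bU\to\textstyle\bigoplus_{k=2}^{r+1}\bU(kb-1)&\to(\bT/w\bT)(e_n)\to0 .
\end{align*}
The middle maps are non-zero, their entries have positive degree, and $\fg$ is irreducible. So these presentations are minimal. It remains to compute $\tau_i(\bT/u\bT)$ and $\tau_i(\bT/w\bT)$ for $i\ge2$.

\emph{Long roots.} By \eqref{eq:plong} and Proposition \ref{prop:res},
\[
\tau_1(u\bT)=\hg(1-b),\qquad\tau_2(u\bT)=\hg(-b),\qquad\tau_3(u\bT)=\bigoplus_{k=2}^{r+1}\bk(-\deg Q_k).
\]
The maps $\tau_i(u\bT)\to\tau_i(\bT)$ vanish for $i=1,2$ by Schur's lemma. The map on $\tau_3$ is injective, since $\bT/u\bT$ is Cohen--Macaulay of codimension three. Its cokernel lies in the degrees of the remaining basic invariants $q_i$. Thus
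\begin{equation}\label{eq:taulong}
\tau_1(\bT_\lo)=\fg,\quad\tau_2(\bT_\lo)=\fg(-1)\oplus\hg(1-b),\quad\tau_3(\bT_\lo)=\hg(-b)\oplus\bigoplus_{i=1}^s\bk(-m_i-1),
\end{equation}
and the higher $\tau_i$ vanish. This gives the resolution of $\bA_\lo$.

\emph{Short roots.} The element $w$ lies in $\fp_\sh$ and not in $\fp_\lo$, so $w\bT\simeq\bT_\lo(2-2a)$. Since $a>1$, comparing \eqref{eq:tau} with \eqref{eq:taulong} shows that $\tau_i(w\bT)\to\tau_i(\bT)$ vanishes for $i=1,2$. Moreover
\[
\tau_3(w\bT)=\hg(2-2a-b)\oplus\bigoplus_{k=2}^{s+1}\bk(-\deg P_k),
\]
and the first summand maps to zero in $\tau_3(\bT)$.

We claim that the second summand injects. For modules of projective dimension at most three, $\Tor_3^\bU(-,\bk)$ is dual to $\Ext^3_\bU(-,\bU)\otimes\bk$. So it suffices to show that $\Ext^3_\bU(\bT,\bU)\to\Ext^3_\bU(w\bT,\bU)$ is surjective on invariants. Up to shifts, this map is
\[
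\bT\to\Hom_\bT(w\bT,\bT)\simeq\Ann_\bT(\fp_\lo)=\fp_\sh,\qquad t\mapsto wt.
\]
The claim now follows from Proposition \ref{prop:link}(c). The cokernel on $\tau_3$ lies in the degrees of the $p_j$, and we find
\begin{align*}
\tau_2(\bT/w\bT)&=\fg(-1)\oplus\fg(2-2a),\\
\tau_3(\bT/w\bT)&=\textstyle\bigoplus_j\bk(-m'_j-1)\oplus\fg(1-2a)\oplus\hg(3-2a-b),\\
\tau_4(\bT/w\bT)&=\hg(2-2a-b).
\end{align*}
The higher $\tau_i$ vanish. This gives the resolution of $\bA_\sh$.
\end{proof}

\begin{example}
In type $G_2$, the Jacobian ideal $J$ of the sextic $\Delta_\sh$ has the minimal resolution
\[
0\to\bU(-12)^7\to\bU(-7)\oplus\bU(-10)^{14}\oplus\bU(-11)^7\to\bU(-6)^{14}\oplus\bU(-9)^{14}\to\bU(-5)^{14}\to J\to0 .
\]
\end{example}

\section{Logarithmic derivations of ideals generated by invariants}\label{sec:all}

We return to an arbitrary simple Lie algebra and prove Theorems \ref{main:all} and \ref{main:one}. In simply laced type we put $u=0$, so that $\fp_\lo=u\bT$ in all cases. We keep the notation $I$, $E$, $\bD$ of Theorem \ref{main:all}. Let $N=\Der_\bR/E$, and let $L$ be the image of $E$ in $\bC$.

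\subsection{Reduction to a quotient of $\bT$}

Let $f_1,\dots,f_t$ generate $I$. Then $E$ is the kernel of $\Der_\bR\to(\bR/I)^t$, $\theta\mapsto(\theta f_i)$. By flatness, $\bD=d\chi^{-1}(\bU\otimes E)$. We get an exact sequence
\begin{equation}\label{eq:four}
0\to\bD\to\fg\otimes\bU\to\bU\otimes_\bR N\to(\bT/\bU L)(e_n)\to0 .
\end{equation}
The module $N$ is killed by $I$. It is non-zero, because a non-zero form of least degree in $I$ has a partial derivative outside $I$. Since $\Theta\subset\fm\Der_\bR$, Nakayama's lemma gives $L\ne\bC$.

\begin{lemma}\label{lem:pd}
One has $\pd_\bU\bD=\max\{\pd_\bR E,\ \pd_\bU(\bT/\bU L)-2\}\ge1$.
\end{lemma}

\begin{proof}
Let $J$ be the image of the middle map of \eqref{eq:four}, and let $M=\bT/\bU L$. At a regular nilpotent element, $M$ vanishes and the local ring of $\fg$ is faithfully flat over $\bR_\fm$. Localising there gives $\pd_\bU J\ge\pd_\bR N$. The last three terms of \eqref{eq:four} give
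\[
\pd J\le\max\{\pd N,\pd M-1\},\qquad\pd M\le\max\{\pd J+1,\pd N\}=\pd J+1 .
\]
So $\pd J=\max\{\pd N,\pd M-1\}$. The module $M$ is supported in $Z$, and it is non-zero because $M^G=\bC/L$. Hence $\pd M\ge3$. Finally $\pd\bD=\pd J-1$ and $\pd E=\pd N-1$.
\end{proof}

\subsection{The ring $\bT$ over its invariants}

In simply laced type, the first assertion of the next lemma is classical, see \cite{GMS}.

\begin{lemma}\label{lem:flat}
The ring $\bC_\star$ is a polynomial ring in $n-1$ variables, and $\bT_\star$ is free over it. For each non-zero finitely generated graded $\bC_\star$-module $H$, one has
\[
\pd_\bU(\bT_\star\otimes_{\bC_\star}H)=\pd_\bR H+2,
\]
and the spaces $\Tor^\bU_i(\bT_\star\otimes_{\bC_\star}H,\bk)$ are sums of copies of $\bk$, $\fg$ and $\hg$.
\end{lemma}

\begin{proof}
The domain $\bC_\star$ is finite and birational over $\bR/(\Delta_\star)$, so $\bC_\star=\End_\bR(\bC_\star)$. It is Cohen--Macaulay, because $\Theta_\star$ is free by \ref{Sa} and \eqref{eq:theta}. As a module, it is isomorphic to the Jacobian ideal of $\bR/(\Delta_\star)$.

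By Lemma \ref{lem:inv}, the hypersurface $\VV(\Delta_\star)\subset\fh/W$ is always the product of an affine space with the discriminant of a simply laced Weyl group. Its singularities in codimension one are therefore transversal nodes and cusps. Their Jacobian ideals are $(x,y)\subset\bk[[x,y]]/(xy)$ and $(t^3,t^4)\subset\bk[[t^2,t^3]]$. Both are ideals of the normalisation. Thus $\bC_\star$ is regular in codimension one, hence normal.

It follows that $\bC_\star$ is the ring of functions on $\ker\alpha$ invariant under the stabiliser of this hyperplane, for a root $\alpha$ of length $\star$. This stabiliser is $\langle s_\alpha\rangle\times W_\alpha$, and the stabiliser $W_\alpha$ of $\alpha$ is generated by reflections. So $\bC_\star$ is a polynomial ring.

The ring $\bT_\star$ is Cohen--Macaulay of dimension $\ell-3$, by Propositions \ref{prop:res} and \ref{prop:link}. Its quotient by the $n-1$ generators of $\bC_\star$ is supported in $Z\cap\chi^{-1}(0)$, so has dimension at most $\ell-n-2$. These generators thus form a regular sequence, and $\bT_\star$ is free over $\bC_\star$. By \cite[Proposition 1.2.16]{BH},
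\[
\depth(\bT_\star\otimes H)=\depth H+\ell-n-2,
\]
and the Auslander--Buchsbaum formula gives the projective dimension. Lastly, $\bT_\star\otimes H$ has a finite resolution by sums of shifts of $\bT_\star$. The final assertion then follows from Proposition \ref{prop:res}, Proposition \ref{prop:link}(a) and \eqref{eq:taulong}.
\end{proof}

For $V=\bk,\fg,\hg$ and $m=\dim V_0$, our bases of covariants give a surjection of $\bC$-modules
\[
\rho_V:\ \bC^m=(V\otimes\bU\otimes_\bR\bC)^G\longrightarrow(V\otimes\bT)^G .
\]
It is bijective for $V=\bk$. If $\fg$ is not simply laced, let $g_k\in\bC$ be the class of $(k+1)\,\partial/\partial Q_{k+1}$. The elements $g_1,\dots,g_r$ generate $\bC_\sh$ over $\bR$. In particular, one of them is a non-zero scalar.

\begin{lemma}\label{lem:rel}
The kernel of $\rho_\fg$ is $\bC\cdot(\partial_1,\dots,\partial_n)$. If $\fg$ is not simply laced, the kernel of $\rho_\hg$ is $u\bC\cdot(g_1,\dots,g_r)$, and so $(\hg\otimes\bT)^G\simeq\bC^{r-1}\oplus\bC/u\bC$, up to shifts.
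\end{lemma}

\begin{proof}
The relation $\sum_i\partial_i\nabla F_i=0$ holds by the definition of $\bT$, and $\partial_n=1$. The gradients $\nabla F_1,\dots,\nabla F_{n-1}$ are independent outside $Y$, so they satisfy no relation over $\bT$. This proves the first claim.

The $v_k$ are independent at the generic point of $Z_\lo$. So a relation among them has coefficients in $\fp_\lo\cap\bC=u\bC$. Now $u\sum_kc_kv_k=0$ if and only if $\sum_kc_kv_k=0$ in $\hg\otimes\bT_\sh$. The isomorphism of Proposition \ref{prop:link}(a) shows that $\sum_kg_kv_k=0$ there. It also shows that the $v_k$ have rank $r-1$ at the generic point of $Z_\sh$. As some $g_k$ is a unit, the relations over $\bC_\sh$ are the multiples of $(g_k)$.
\end{proof}

\subsection{Proof of Theorem \ref{main:all}}

Put $M=\bT/\bU L$. It is clear that (iii) implies (ii).

\subsubsection{Condition {\rm(ii)} implies {\rm(i)}}
Let $L^\circ$ be the largest ideal of $\bC$ contained in $L$, and let $E^\circ\subset E$ be its preimage. Take a copy of $V\in\{\bk,\fg,\hg\}$ in $\bD$. The composition $V\to\bU\otimes E\to\bU\otimes L$ defines an element of $L^m$. This element lies in $\ker\rho_V$, since the image of $d\chi$ is zero in $\bT$.

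By Lemma \ref{lem:rel}, it is $0$, or $c(\partial_1,\dots,\partial_n)$, or $cu(g_1,\dots,g_r)$, with $c\in\bC$. The $\bR$-span of its entries is accordingly $0$, $c\bC$ or $cu\bC$. In each case this span is an ideal contained in $L$, hence in $L^\circ$. So $d\chi(V)\subset\bU\otimes E^\circ$.

Under (ii) we conclude that $d\chi(\bD)\subset\bU\otimes E^\circ$. At a regular nilpotent element $d\chi$ is surjective, so $\bU\otimes(E/E^\circ)$ vanishes there. By faithful flatness, the graded module $E/E^\circ$ is zero. Thus $L=L^\circ$.

\subsubsection{Condition {\rm(i)} implies {\rm(iii)} and the formula}
Now $\bU L=L\bT$, so $M=\bT\otimes_\bC\bC/L$. Put
\[
d=\max\{\pd_\bR\bC/L,\ \pd_\bR\bC/(L+u\bC)\}.
\]
By \eqref{eq:four} and Lemma \ref{lem:pd}, we must show that $\pd_\bU M=d+2$, and that the spaces $\Tor_i^\bU(M,\bk)$ contain only $\bk$, $\fg$ and $\hg$. In simply laced type this is Lemma \ref{lem:flat}, so assume that there are two root lengths.

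Let $\bar L=L/(L\cap u\bC)$, an ideal of $\bC_\lo$. Consider the maps
\[
\bT_\lo\otimes_{\bC_\lo}\bar L=\bT\otimes_\bC\bar L\longrightarrow L\bT/(L\cap u\bC)\bT\longrightarrow\bT_\lo .
\]
The first is surjective, and the composition is injective by flatness. So the second is injective, which means that $L\bT\cap u\bT=u(L:u)\bT$. Since $u\bT\simeq\bT_\sh$, we obtain, up to shifts, an exact sequence
\[
0\to\bT_\sh\otimes_{\bC_\sh}\bC/(L:u)\to M\to\bT_\lo\otimes_{\bC_\lo}\bC/(L+u\bC)\to0 .
\]
Its invariant part shows that $\pd_\bR\bC/(L:u)\le d$. Lemma \ref{lem:flat} then gives the statement on representations, and the bound $\pd_\bU M\le d+2$.

For the opposite bound, let $\gamma$ be the grade of $\fm\bU$ on $M$. The quotient of $M$ by a maximal homogeneous regular sequence in $\fm\bU$ has an associated prime whose zero set lies in $Z\cap\chi^{-1}(0)$. Hence $\depth M\le\gamma+\ell-n-2$.

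The number $\gamma$ is computed by the Koszul homology of $F_1,\dots,F_n$. So it is at most the depth of any non-zero finitely generated graded direct summand of the $\bR$-module $M$. One such summand is $M^G=\bC/L$. By Lemma \ref{lem:rel}, the $\hg$-isotypic component of $M$ has $\bC/(L+u\bC)$ as a summand. Therefore $\gamma\le n-d$ and $\depth M\le\ell-d-2$, as required.

\subsubsection{The case where {\rm(i)} fails}
The submodule $L\bT/\bU L$ of $M$ is non-zero, since its invariant part is $L\bC/L$. It is supported in $Y$, because $\bU\to\bT$ is surjective elsewhere. So $M$ has an associated prime of height at least $6$, and $\pd_\bU M\ge6$. Lemma \ref{lem:pd} gives $\pd_\bU\bD\ge4$. \qed

\subsection{Projective dimension one}

\begin{proof}[Proof of Theorem \ref{main:one}]
By Lemma \ref{lem:pd}, the module $\bD$ is not free. The stated conditions are sufficient by Theorem \ref{main:all}, since $\Theta$ and $\Theta_\lo$ are free.

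Suppose that $\pd_\bU\bD=1$. By Theorem \ref{main:all}, $L$ is an ideal, and $E$, $\bC/L$ and $\bC/(L+u\bC)$ have projective dimension at most one over $\bR$. Every associated prime of $\bC/L$ is then a minimal prime of the reduced ring $\bC$. So $L=0$ in simply laced type, and otherwise $L$ is $0$, $u\bC$ or $w\bC$. The last case is impossible, because $\bC/(u,w)$ is non-zero and is supported in codimension at least two in $\fh/W$. Hence $E+\Theta$ is $\Theta$ or $\Theta_\lo$.

Next let $X$ be as in the statement, with $\pd_\bU\Der_\bU(-\log I_X)\le1$. The module $\Der_\bU/\Der_\bU(-\log I_X)$ is non-zero, is killed by $I_X$, and has projective dimension at most two. So $X$ has codimension at most two. A general point of the cone over $X$ is then regular, and by \ref{K1} this cone contains the whole fibre of $\chi$ through it.

Put $I=I_X\cap\bR$. By \ref{K1}, the ring $\bU/I\bU$ is a domain of dimension $\dim\bR/I+\ell-n$. This is also the dimension of $\bU/I_X$, so $I_X=I\bU$. The first part gives $I\Der_\bR\subset E\subset\Theta_\lo$. Hence $I\subset\Ann_\bR(\bC_\lo)=(\Delta_\lo)$. As $I$ is a non-zero prime, $I=(\Delta_\lo)$. The converse is the case $E=\Theta_\lo$ of the first part.
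\end{proof}

\section{Betti numbers and examples}\label{sec:betti}

We refine Theorem \ref{main:all} in simply laced type, and then illustrate both of its cases.

\subsection{Betti numbers in simply laced type}

Let $\bB=\bC/\fm\bC$, an algebra of dimension $n$, and let $\bB^\vee$ be its $\bk$-dual. Suppose that $L$ is an ideal, and put $H=\bC/L$. The surjection $N\to H(e_n)$ and the ring map $\bR\to\bC$ induce maps
\[
\phi_i:\Tor_i^\bR(N,\bk)\to\Tor_i^\bC(H,\bB)(e_n).
\]

\begin{theorem}\label{thm:betti}
Let $\fg$ be simply laced, and assume condition {\rm(i)} of Theorem \ref{main:all}. For every $i\ge0$, there is an isomorphism of graded $G$-modules
\begin{align*}
\Tor_i^\bU(\bD,\bk)\simeq{}&\fg\otimes\left(\Tor^\bC_{i+1}(H,\bk)\oplus\Tor_i^\bC(H,\bk)(-1)\right)\\
&\oplus\Tor^\bC_{i-1}(H,\bB^\vee)(-e_n-1)\oplus\ker\phi_{i+1}\oplus\coker\phi_{i+2}.
\end{align*}
\end{theorem}

For the adjoint discriminant one has $H=\bC$, and these are the Betti numbers of \cite[Theorem 2]{BFM1}.

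\begin{proof}
Let $\sigma$ be the negative of a Chevalley involution of $\fg$. It normalises $G$, fixes $\fh$ pointwise, preserves the Killing form, and changes the sign of the bracket. The reductive group $\tilde G=G\cup\sigma G$ therefore acts on $\bU$ and $\bT$, and acts trivially on $\bR$ and $\bC$. Let $\varepsilon$ be its non-trivial character.

The resolution of $\bK_\fg$ becomes $\tilde G$-equivariant once its two leftmost terms are twisted by $\varepsilon$. So, as modules over $\bC$ and $\tilde G$,
\[
\tau_0(\bT)=\bB(e_n),\quad\tau_1(\bT)=\fg,\quad\tau_2(\bT)=\varepsilon\otimes\fg(-1),\quad\tau_3(\bT)=\varepsilon\otimes\bB^\vee(-e_n-1).
\]
The ring $\bC$ acts on the two middle spaces through $\bk$, for degree reasons. The last space is identified by self-duality.

The four irreducible representations $\bk$, $\fg$, $\varepsilon\otimes\fg$ and $\varepsilon$ of $\tilde G$ are distinct. Hence each isotypic component of the Koszul complex $\wedge^\bullet\fg\otimes\bT$ has at most one non-zero homology module. By Lemma \ref{lem:flat}, these components are complexes of free $\bC$-modules. Tensoring them with $H$ gives
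\[
\tau_i(\bT/L\bT)=\bigoplus_{q=0}^3\Tor^\bC_{i-q}(H,\tau_q(\bT)).
\]
The $\tilde G$-invariant part of $\wedge^\bullet\fg\otimes\bU$ is a free resolution of $\bk$ over $\bR$. So the map $\Tor^\bU_i(\bU\otimes N,\bk)\to\tau_i(\bT/L\bT)$ lands in the summand $q=0$, where it equals $\phi_i$.

Let $J$ be the image of the middle map of \eqref{eq:four}. As $\fg$ is irreducible, it generates $J$ minimally, so $\Tor_i^\bU(\bD,\bk)=\Tor^\bU_{i+1}(J,\bk)$. The long exact sequence of $0\to J\to\bU\otimes N\to(\bT/L\bT)(e_n)\to0$ completes the proof.
\end{proof}

\subsection{Examples}

\begin{example}[Unions of strata]
Let $I$ be the radical ideal of the image in $\fh/W$ of a non-empty union of proper flats of the Weyl arrangement. By averaging, the invariant vector fields take at $x\in\fh$ all the values fixed by $W_x$. So, for $y$ in a dense open subset of $\VV(I)$, the values of $\Theta$ at $y$ form the tangent space of $\VV(I)$. It follows that $\Theta\subset E$ and $L=\bigcap_y\fm_y\bC$, where $\fm_y\subset\bR$ is the ideal of $y$. Thus (i) holds.

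In simply laced type we get $\pd_\bU\bD=\pd_\bR E+1$. For the nilpotent cone, $E=\fm\Der_\bR$, and $\pd_\bU\bD=n$ in every type.
\end{example}

\begin{proposition}
Let $\Phi\subset\tilde\Phi$ be one of the inclusions of root systems $A_7\subset E_7$, $A_8\subset E_8$, $D_8\subset E_8$. Let $\fg$ have root system $\Phi$, and let $F$ be the product of the positive roots of $\tilde\Phi$ outside $\Phi$. Then $F$ is an irreducible invariant of $\fg$, of degree $35$, $84$ or $64$ respectively, and $\pd_\bU\Der_\bU(-\log F)=2$.
\end{proposition}

\begin{proof}
The polynomial $F$ is a quotient of two anti-invariants of $W$, so it is invariant. Up to sign, its factors are the weights of $\wedge^4\bk^8$, of $\wedge^3\bk^9$, or of a half-spin representation. The group $W$ permutes these transitively, so $F$ is irreducible.

Take $I=(F)$. By \ref{Sa}, $E\cap\Theta$ is the module of $W$-invariant derivations of $\bS$ tangent to the Weyl arrangement of $\tilde\Phi$. That arrangement is free, so $E\cap\Theta$ is a free $\bR$-module. Since $E$ is reflexive, $L=E/(E\cap\Theta)$ has depth at least two at every prime of $\bR$ of height at least three. No such prime is therefore associated with $\bC/L$.

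We have $L=\bC$ outside $\VV(F)$, and $\bC=\bR/(\Delta_\lo)$ at the smooth points of the discriminant. So $L\bC/L$ is supported on the intersection of $\VV(F)$ with the singular locus of the discriminant. A simply laced root system of rank two has no proper subsystem of rank two. Hence a plane spanned by roots of $\Phi$ contains no other root of $\tilde\Phi$, and this intersection has codimension at least three. Thus $L\bC=L$.

The ideal $L$ is proper and contains $F\ne0$. By the above, it is unmixed of height one in the polynomial ring $\bC$, so it is principal. Therefore $\pd_\bR\bC/L=2$ and $\pd_\bR L=1$, whence $\pd_\bR E\le1$. Theorem \ref{main:all} concludes.
\end{proof}

\begin{example}[Sharpness]
Let $F=F_i$ be a basic invariant with $i<n$. Then $L$ contains $\partial_n=1$ and differs from $\bC$, so (i) fails.

For the Pfaffian on $\mathfrak{so}_{2n}$ with $n\ge3$, the Jacobian ideal is generated by the submaximal Pfaffians and is perfect of codimension six \cite{JP}. Hence $\pd_\bU\bD=4$, and the bound in Theorem \ref{main:all} is attained.

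For the Killing form with $n\ge2$, the Jacobian ideal is the irrelevant ideal, so $\pd_\bU\bD=\ell-2$. The maximum in Theorem \ref{main:all} is at most $n$, so the formula does not extend beyond condition (i).
\end{example}

\begin{thebibliography}{BFM26}

\bibitem[BFM23]{BFM1} V. Benedetti, D. Faenzi, S. Marchesi, \emph{Logarithmic derivations of adjoint discriminants}, arXiv:2312.13656.

\bibitem[BFM26]{BFM2} V. Benedetti, D. Faenzi, S. Marchesi, \emph{Derivations tangent to polar discriminants}, arXiv:2611.12413.

\bibitem[BBR02]{BBR} D. Bessis, C. Bonnaf\'e, R. Rouquier, \emph{Quotients et extensions de groupes de r\'eflexion}, Math. Ann. 323 (2002).

\bibitem[Bro95]{Br} A. Broer, \emph{The sum of generalized exponents and Chevalley's restriction theorem for modules of covariants}, Indag. Math. 6 (1995).

\bibitem[BH93]{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

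\bibitem[Dix79]{Di} J. Dixmier, \emph{Champs de vecteurs adjoints sur les groupes et alg\`ebres de Lie semi-simples}, J. Reine Angew. Math. 309 (1979).

\bibitem[GMS12]{GMS} M. Granger, D. Mond, M. Schulze, \emph{Partial normalizations of Coxeter arrangements and discriminants}, Mosc. Math. J. 12 (2012), arXiv:1108.0718.

\bibitem[JP79]{JP} T. J\'ozefiak, P. Pragacz, \emph{Ideals generated by Pfaffians}, J. Algebra 61 (1979).

\bibitem[Kos63]{Ko} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).

\bibitem[OV08]{OV} A. I. Ooms, M. Van den Bergh, \emph{A degree inequality for Lie algebras with a regular Poisson semi-center}, arXiv:0805.1342.

\bibitem[Pan08]{Pa08} D. I. Panyushev, \emph{Adjoint vector fields and differential operators on representation spaces}, arXiv:0808.2120.

\bibitem[Pan12]{Pa12} D. I. Panyushev, \emph{Invariant theory of little adjoint modules}, J. Lie Theory 22 (2012).

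\bibitem[Sai80]{Sa80} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980).

\bibitem[Sai93]{Sa93} K. Saito, \emph{On a linear structure of the quotient variety by a finite reflexion group}, Publ. Res. Inst. Math. Sci. 29 (1993).

\bibitem[Slo80]{Sl} P. Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem[Tev01]{Te} E. Tevelev, \emph{Projectively dual varieties}, arXiv:math/0112028.

\end{thebibliography}

\end{document}
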